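\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\tf}{\tilde f}

\begin{document}
\title[Sharp error terms for closed orbits]{Counting closed orbits on countable Markov shifts: sharp error terms without an entropy gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the prime orbit theorem for a non-arithmetic, locally H\"older continuous roof function of finite mean on a topologically mixing countable Markov shift with (BIP). For rates of decay ranging from arbitrarily slow to $e^{-\sqrt t}$, we show that the relative error decays at a given rate if and only if two explicit quantities do. One is the tail of the roof function, and the other is a Diophantine function of the periods of short orbits. In particular, the counting theorem of Bray, Canary, Kao and Martone holds without an entropy gap at infinity. When there is a gap, we show that it holds without (BIP).
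\end{abstract}
\maketitle

\section{Introduction}

Bray, Canary, Kao and Martone \cite[Theorem A]{BCKM} used renewal theory to find the asymptotic number of closed orbits of a suspension flow over a countable Markov shift. They assume that the roof function has an entropy gap at infinity, and they obtain no error term. In this paper we remove the gap and give a necessary and sufficient condition for each error term in a wide range. The characterization appears to be new even for shifts of finite type.

\medskip\noindent
{\bf Counting results:}
Let $(\Sigma^+,\sigma)$ be a topologically mixing one-sided Markov shift on a finite or countable alphabet $\mathcal A$. Except in Theorem \ref{C}, it has the big images and pre-images property (BIP). Let $f:\Sigma^+\to\mathbb R$ be locally H\"older continuous and eventually positive. Thus $f$ varies by $O(\theta^k)$ on cylinders of length $k\ge1$, for some $\theta<1$, and the ergodic sums $S_Nf$ are bounded below by a positive constant for large $N$. Suppose that $\delta>0$ and $P(-\delta f)=0$, where $P$ is the Gurevich pressure. These are our standing assumptions. As in \cite{BCKM}, $f$ is \emph{arithmetic} if its periods generate a cyclic group, and
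\[
M_f(t)=\sum_{N\ge1}\frac1N\#\{x\in\Fix^N\ |\ S_Nf(x)\le t\}.
\]
We define the relative error $E_f$ by
\[
M_f(t)=\big(1+E_f(t)\big)\int_1^t\frac{e^{\delta u}}u\,du .
\]
Counting only prime orbits changes $E_f$ by an exponentially small amount.

For $a\in\mathcal A$, let $f_a$ be the infimum of $f$ on the cylinder $[a]$ and let $\nu_a=e^{-\delta f_a}$. We say that $f$ has \emph{finite mean} if $\sum_af_a\nu_a<\infty$. The \emph{weak entropy gap at infinity} of \cite{BCKM} is the stronger requirement that $\sum_ae^{-sf_a}<\infty$ for some $s<\delta$.

Two quantities control $E_f$. The first measures the weight of the long letters:
\[
\tau_f(t)=t\sum_{f_a\ge t}\nu_a .
\]
The second measures how nearly the periods lie in a lattice $\frac{2\pi}b\mathbb Z$. Put
\[
\Delta_n(b)=\frac1n\Big|\sum_{n<N\le2n}\frac1N\sum_{x\in\Fix^N}e^{-\delta S_Nf(x)}\big(1-e^{-ibS_Nf(x)}\big)\Big|,
\qquad
\Phi_f(t)=\sup_{b\ge1}\frac{e^{-t\Delta_{n(t)}(b)}}b,
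\]
where $n(t)=\lceil\sqrt t\,\rceil$.

A \emph{rate} is a function $r=e^{-\omega}$, where $\omega:(0,\infty)\to(0,\infty)$ is non-decreasing and unbounded and $\omega(t)/\sqrt t$ is non-increasing. For large $t$, examples are $(\log t)^{-\alpha}$, $t^{-\alpha}$ and $e^{-t^\gamma}$ with $0<\gamma\le\frac12$. We write $F\preceq r$ if there is $C$ such that $|F(t)|\le Cr(t/C)$ for all large $t$. For logarithmic and polynomial rates this just means $F=O(r)$.

\begin{thmx}[The error term]\label{A}
Suppose that $f$ is non-arithmetic and has finite mean. For every rate $r=e^{-\omega}$,
\[
E_f\preceq r\qquad\text{if and only if}\qquad \tau_f\preceq r\ \text{ and }\ \Phi_f\preceq r .
\]
This remains true if $\Phi_f$ is defined using any integer function $n(t)\le\lceil\sqrt t\,\rceil$ with $\omega(t)+\log t=o(n(t))$.
\end{thmx}

Both $\tau_f$ and $\Phi_f$ tend to zero, so we obtain \cite[Theorem A]{BCKM} with no gap.

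\begin{cor}\label{pot}
If $f$ is non-arithmetic and has finite mean, then $M_f(t)\sim e^{\delta t}/(\delta t)$.
\end{cor}

For polynomial rates the criterion is simpler and needs only the standing assumptions.

\begin{thmx}[Polynomial error terms]\label{B}
Let $\alpha>0$. Then $E_f(t)=O(t^{-\alpha})$ if and only if
\[
\sum_{f_a\ge t}\nu_a=O(t^{-1-\alpha})\qquad\text{and}\qquad
\liminf_{b\to\infty}\ b^{1/\alpha}\Delta_{\lceil\log^2b\rceil}(b)>0 .
\]
\end{thmx}

Remark \ref{examples} shows that either condition can be the one that limits the error.

\medskip\noindent
{\bf Shifts without (BIP):}
Fix a letter $a$. The first return map to $[a]$ is a full shift. Let $F$ be the induced roof function, so that $M_F$ counts the closed orbits through $[a]$. With a gap, the remaining orbits are exponentially rare.

\begin{thmx}\label{C}
Drop the assumption (BIP). If $f$ is non-arithmetic and has a weak entropy gap at infinity, then $M_f(t)\sim e^{\delta t}/(\delta t)$. For every rate $r$, we have $E_f\preceq r$ if and only if $\Phi_F\preceq r$.
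\end{thmx}

\medskip\noindent
{\bf Limits of the results:}
We give no criterion for rates faster than $e^{-\sqrt t}$, and in particular none for a power saving. Theorem \ref{A} is false for such rates: one always has $\Phi_f(t)\ge e^{-C\sqrt t}$, while Schottky groups give roof functions with exponentially small $E_f$ \cite{Naud05}. Roof functions of infinite mean are treated only in Theorem \ref{B}.

\medskip\noindent
{\bf Historical remarks:}
For finite shifts the asymptotic formula is due to Parry and Pollicott \cite{PP}, and Lalley \cite{Lalley} proved it by renewal theory. For countable shifts with a gap see \cite{KK,PU,BCKM}. The application of \cite{BCKM} to cusped representations was extended to relatively Anosov groups in \cite{BCZZ}. Schapira and Tapie \cite{ST} proved the analogue of Corollary \ref{pot} for geodesic flows with finite Bowen--Margulis measure.

The closest earlier work on error terms is that of Pollicott and Sharp \cite{PS}. For hyperbolic flows with a Diophantine condition on three periods, they obtain a relative error $O(t^{-\alpha})$ for some $\alpha>0$, building on Dolgopyat's work on rapid mixing \cite{Dolg}. Lapidus and van Frankenhuysen \cite{LvF} give upper bounds for locally constant roof functions on finite alphabets. Power savings are known in geometric settings, see for example \cite{Naud05,CS}. For independent increments, Boyer \cite{Boyer} relates superpolynomial convergence in the renewal theorem to a Diophantine condition, and Gr\"ubel \cite{Gru} shows how the tail enters harmonic renewal sequences.

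Our proof uses several known devices. Approximating $f$ by locally constant functions is classical. Truncating an unbounded roof at a height depending on $t$ is used by Melbourne \cite{Mel} for decay of correlations. Counting eigenvalues through Hilbert--Schmidt norms of iterated transfer operators is used by Naud \cite{Naud14}.

\medskip\noindent
{\bf Outline of paper:}
Section 2 collects background. Section 3 compares the determinant of a finite approximation with a sum over short orbits. Section 4 locates its zeros and proves an explicit formula. Section 5 proves Theorem \ref{A} when $\tau_f\preceq r$ is known, and Section 6 shows that this condition is necessary. Section 7 completes the proofs of Theorems \ref{A} and \ref{B}, and Section 8 proves Theorem \ref{C}.

\section{Background from the Thermodynamic Formalism}

We write $X\lesssim Y$ for $X=O(Y)$, and $X\asymp Y$ if also $Y\lesssim X$. The constants $c,C>0$ may change from line to line. We abbreviate $\tau_f,\Phi_f$ to $\tau,\Phi$.

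Finiteness of the pressure gives $\sum\nu_a<\infty$ \cite[Theorem 2.1.9]{MU}, so $f$ is bounded below. Following \cite[Lemma 3.2]{BCKM}, we replace $f$ by
\[
\tfrac1NS_N\min(f,K)+\max(f-K,0),
\]
with $N$ large and then $K$ large. This function is locally H\"older continuous, has a positive infimum, has the same periods as $f$, and is at bounded distance from $f$. The replacement affects none of our statements, so we assume $\inf f>0$.

\begin{thm}[{Mauldin--Urba\'nski \cite[Chapter 2]{MU}, Sarig \cite{Sarig}}]\label{rpf}
There is a bounded, locally H\"older continuous function $h$ such that the transfer operator $\mathcal L$ of $g=-\delta f+h-h\circ\sigma$ satisfies $\mathcal L1=1$. There is an invariant probability measure $\mu$ with $\mathcal L^*\mu=\mu$ and $\mu[y]\asymp e^{S_kg(x)}$ for all words $y$ of length $k$ and all $x\in[y]$. There is $\theta<1$ such that
\[
\Big|\mathcal L^N\varphi-\int\varphi\,d\mu\Big|\lesssim\theta^N\big(\sup|\varphi|+\text{\rm H\"ol}(\varphi)\big)
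\]
for bounded $\varphi$ with the H\"older exponent of $f$.
\end{thm}

We increase $\theta<1$ when convenient. Let $P_N$ be the invariant measure giving mass $e^{-\delta S_Nf(x)}=e^{S_Ng(x)}$ to each $x\in\Fix^N$. For a complex function $\chi$ put
\[
\chi^{(N)}=\prod_{j=0}^{N-1}\chi\circ\sigma^j,\qquad \|\chi\|=\sum_a\nu_a\sup_{[a]}|\chi| .
\]

\begin{lem}\label{gibbs}
Let $y$ be a word of length $k\le N$.
\begin{enumerate}
\item $\mathcal L^N\one_{[y]}=(1+O(\theta^{N-k}))\mu[y]$.
\item $P_N[y]\lesssim\mu[y]$. If $k\le N/2$, then $P_N[y]=(1+O(\theta^N))\mu[y]$.
\item If $N\|\chi-1\|\le2$ and $Q$ is $\mu$ or $P_N$, then
\[
\int|\chi^{(N)}-1|\,dQ\lesssim N\|\chi-1\|,\qquad
\int|\chi^{(N)}-1-S_N(\chi-1)|\,dQ\lesssim(N\|\chi-1\|)^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The function $\mathcal L^k\one_{[y]}$ has H\"older norm $O(\mu[y])$, which gives (1). Fix $z\in[y]$. Match each point of $\Fix^N\cap[y]$ with the point of $\sigma^{-N}(z)$ that has the same first $N$ letters. Matched points share $N+k$ letters, so $P_N[y]=e^{O(\theta^k)}\mathcal L^N\one_{[y]}(z)$. This gives the first part of (2), and the second follows by summing over cylinders of length $\lfloor N/2\rfloor$. By the Gibbs property, the set on which $j$ given positions carry the letters $a_1,\dots,a_j$ has $Q$-measure at most $C^j\nu_{a_1}\cdots\nu_{a_j}$. Expanding the product $\chi^{(N)}$ gives (3).
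\end{proof}

From now until the end of Section 6, $f$ is non-arithmetic and has finite mean. Put $\bar f=\int f\,d\mu$. By Lemma \ref{gibbs}, $f$ is uniformly integrable with respect to the measures $P_N$, and $\int f\,dP_N\to\bar f$. Define a measure on $\mathbb R$ by $d\Lambda(u)=ue^{-\delta u}dM_f(u)$.

\begin{lem}\label{cheb}
We have $\Lambda[u,u+1]\lesssim1$. The orbits that use a letter from a set $\mathcal B$ contribute $O\big((1+u)\sum_{a\in\mathcal B}\nu_a\big)$ to this mass.
\end{lem}

\begin{proof}
Let $I=[u,u+1]$. Since $\inf f>0$, a bounded interval contains boundedly many of the sums $S_Nf(x)$. So the Gibbs property gives $\sum_NP_N\{x_1=a,\ S_Nf\in I\}\lesssim\nu_a$. By invariance, $\Lambda(I)=\sum_N\int f\,\one_I(S_Nf)\,dP_N$, and the contribution of $\mathcal B$ is at most $(u+1)\sum_NP_N\{x_1\in\mathcal B,\ S_Nf\in I\}$.
\end{proof}

\begin{lem}\label{delta}
\begin{enumerate}
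\item The function $\Delta_n$ is even, is $O(1/n)$, and has Lipschitz constant $O(1)$. Moreover $\Delta_n(b-b')\le2\Delta_n(b)+2\Delta_n(b')$, and $\Delta_n(jb)\le2j^2\Delta_n(b)$ for $j\in\mathbb N$.
\item For each $B$ there is $c_B>0$ such that $\Delta_n(b)\ge c_B\min(1/n,|b|)$ for $|b|\le B$ and large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Only the two inequalities in (1) need comment. For $|z|=|z'|=1$ we have
\[
|(1-z\bar z')-(1-z)-(1-\bar z')|\le\Re(1-z)+\Re(1-z'),\qquad
|1-z^j-j(1-z)|\le j^2\Re(1-z).
\]
Now integrate.

Suppose that (2) fails along a sequence of pairs $(n,b)$ with $b\to b_*$. If $n|b|\le c_0$, then Lemma \ref{gibbs}(3) with $\chi=e^{-ibf}$ gives $\Delta_n(b)=|b|(\bar f+o(1)+O(c_0))$. So we may assume that $n|b|>c_0$, for a small fixed $c_0$, and that $n\Delta_n(b)\to0$. Take real parts. For all but $o(n)$ values of $N\in(n,2n]$, we have $e^{ibS_Nf}=1+o(1)$ outside a set of $P_N$-measure $o(1)$.

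Suppose that $b_*\ne0$. Let $p$ be the repeating word of a closed orbit of period $\ell$, and fix $k$. The measures $P_N[p^k]$ are bounded below. Inserting one more copy of $p$ injects $\Fix^N\cap[p^k]$ into $\Fix^{N+|p|}$. It changes periods by $\ell+O(\theta^k)$, and hence weights by a bounded factor. So $e^{ib_*\ell}=1+O(\theta^k)$ for all $k$. Thus all periods lie in $\frac{2\pi}{b_*}\mathbb Z$, a contradiction.

Suppose that $b_*=0$. Let $j=\lceil\epsilon/|b|\rceil$, with $\epsilon$ small and fixed, so that $j\le n/2$ and $j\to\infty$. Fix a letter $a$. By Markov's inequality, $\mathcal G=\{x\in\Fix^j\cap[a]\ |\ S_jf(x)\le Cj\}$ has $P_j$-measure bounded below. Concatenation injects $(\Fix^N\cap[a])\times\mathcal G$ into $\Fix^{N+j}$. It adds periods up to $O(1)$, and so multiplies weights up to a bounded factor. Hence $e^{ibS_jf(x)}=1+o(1)$ for some $x\in\mathcal G$. This is impossible, as $c\epsilon\le|b|S_jf(x)\le2C\epsilon<\pi$.
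\end{proof}

\section{Finite determinants}

Let $n$ be large, and let $m$ satisfy $m\le n/8$ and $n\le\theta^{-m/3}$. Choose a point in each cylinder of length $m$. Let $\tf$ and $\tilde g$ be constant on these cylinders and equal to $f$ and $g$ at the chosen points.

A \emph{multiplier} is a complex function $\varphi$ of the first $m$ letters that vanishes unless the first letter lies in some finite set. Let $A_\varphi$ be the matrix indexed by the admissible words of length $m$ in that set, with $A_\varphi(x,y)=e^{\tilde g(y)}\varphi(y)$ if $y_2\cdots y_m=x_1\cdots x_{m-1}$, and $A_\varphi(x,y)=0$ otherwise. Then
\begin{equation}\label{trace}
\Tr A_\varphi^N=\sum_{x\in\Fix^N}e^{S_N\tilde g(x)}\varphi^{(N)}(x).
\end{equation}
Let $\lambda_1,\lambda_2,\dots$ be its eigenvalues, in order of decreasing modulus. Define
\begin{gather*}
Y(\varphi)=\sum_{N\le n}\frac{\Tr A_\varphi^N}N,\qquad D(\varphi)=\det(I-A_\varphi)\,e^{Y(\varphi)},\qquad
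v(\varphi)=\sum_{n<N\le2n}\frac1N\int(1-\varphi^{(N)})\,dP_N,\\
z(\varphi)=n(1-\lambda_1),\qquad \varepsilon(\varphi)=n\|\max(|\varphi|-1,0)\|+\theta^{m/3},\qquad
c_n=\frac1n\exp\sum_{N\le n}\frac1N\asymp1 .
\end{gather*}
Both $Y$ and $D$ are entire functions of the values of $\varphi$. We also use $v(\varphi)$ for functions that are not multipliers. For instance, $|v(e^{-ibf})|=n\Delta_n(b)$.

The next result is the key estimate. It assumes no regularity of the argument of $\varphi$, so it is uniform in the frequency $b$.

\begin{prop}\label{det}
There is $\varepsilon_0>0$ such that, if $\varepsilon=\varepsilon(\varphi)\le\varepsilon_0$, then $|v|+|D|\lesssim1$ and
\begin{enumerate}
\item $|v|+\varepsilon^2\asymp\min(1,|z|)+\varepsilon^2$,
\item $D=c_nv+O(|v|^2+\varepsilon^2)$,
\item $|v|\lesssim|D|+\varepsilon^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k=\lfloor n/4\rfloor\ge2m$, and let $\xi$ be equal to $\sup_{[a]}\max(|\varphi|-1,0)$ on $[a]$. The entry $|A_\varphi^k(x,y)|$ is at most $e^{O(k\theta^m)}\mathcal L^k(\one_{[y]}(1+\xi)^{(k)})$, evaluated at a point of $[x]$. By Lemma \ref{gibbs},
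\[
|A_\varphi^k(x,y)|\le\pi(y):=(1+C\varepsilon)\mu[y]+C\int_{[y]}\big((1+\xi)^{(k)}-1\big)d\mu,
\qquad \sum_y\pi(y)\le1+O(\varepsilon).
\]
After conjugation by $\operatorname{diag}(\sqrt\pi)$, the entries are at most $\sqrt{\pi(x)\pi(y)}$. Schur's inequality bounds the sum of the squared moduli of the eigenvalues by that of the entries, so
\begin{equation}\label{schur}
\sum_i|\lambda_i|^{2k}\le1+O(\varepsilon).
\end{equation}
For $n\le N\le2n$ we have $2\le N/2k\le5$. By \eqref{trace} and Lemma \ref{gibbs},
\begin{equation}\label{vtrace}
v=\sum_{n<N\le2n}\frac1N\Big(1-\sum_i\lambda_i^N\Big)+O(\varepsilon^2).
\end{equation}
In particular $v=O(1)$. If $|z|\le1$, then $|\lambda_1|^{2k}\ge1-O(|z|)$, so \eqref{schur} and \eqref{vtrace} give
\begin{equation}\label{near}
\sum_{i\ge2}|\lambda_i|^n\lesssim(|z|+\varepsilon)^2,\qquad v=z+O(|z|^2+\varepsilon^2).
\end{equation}

Conversely, suppose that $\zeta=|v|+\varepsilon$ is small. Since $|\sum_i\lambda_i^N|\le(1+O(\varepsilon))|\lambda_1|^{2k}$, formula \eqref{vtrace} forces $|\lambda_1|^{2k}=1+O(\zeta)$. Then the other eigenvalues contribute $O(\zeta^2)$ to \eqref{vtrace}. With $\vartheta=\arg\lambda_1\in[-\pi,\pi]$, we obtain
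\[
\min(1,n^2\vartheta^2)\lesssim\sum_{n<N\le2n}\frac{1-\cos N\vartheta}N\lesssim\zeta .
\]
So $z$ is small, and (1) follows from \eqref{near}.

We have $D=\prod_iW(\lambda_i)$, where $W(\lambda)=(1-\lambda)\exp\sum_{N\le n}\lambda^N/N$. Since $W'(\lambda)=-\lambda^n\exp\sum_{N\le n}\lambda^N/N$, we get $|W(\lambda_i)-1|\lesssim|\lambda_i|^n$. Hence $D=O(1)$. If $|z|\le1$, then $W(\lambda_1)=c_nz(1+O(|z|))$. Together with (1) and \eqref{near}, this gives (2).

Part (3) follows from (2) if $|v|$ is below a small constant $v_0$. Suppose that $|v|\ge v_0$ and that $\varepsilon_0$ is small. Then $n|1-\lambda_i|\gtrsim1$ for every $i$. Indeed, an eigenvalue with $n|1-\lambda_i|$ small must be $\lambda_1$ by \eqref{schur}, and then \eqref{near} makes $v$ small. As $|\lambda_i|\le1+O(\varepsilon/n)$, it follows that $|1-x\lambda_i|\gtrsim1/n$ for $0\le x\le1$. Therefore
\[
\log W(\lambda_i)=-\lambda_i^{n+1}\int_0^1\frac{x^n\,dx}{1-x\lambda_i}=O(|\lambda_i|^n),
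\]
and $|D|\gtrsim1$ by \eqref{schur}.
\end{proof}

\section{Preparing to count}

A \emph{scale} is a family of triples $(L,\Omega,n)$, with $L\to\infty$ and $\Omega\to\infty$, such that
\begin{equation}\label{scale}
\Omega+\log L=o(n),\qquad n=O(\sqrt L),\qquad \tau(u)\le C_0e^{-\Omega\sqrt{u/L}}\ \text{ for }0<u\le L .
\end{equation}
Fix a scale. The symbol $o(\cdot)$ refers to this family. Put
\[
m=\lfloor n/8\rfloor,\qquad \eta=0.9\,\Omega/L,\qquad T=e^\Omega,\qquad \beta=\theta^{m/3}+\sum_{f_a>L}\nu_a .
\]
Then $L\eta\to\infty$, $n\eta\to0$ and $L\beta\lesssim e^{-\Omega}$. We call a quantity \emph{negligible} if it is $O(e^{-cn})$. It stays negligible when multiplied by powers of $L$ and $T$.

We discard the letters with $f_a>L$ by using the multipliers
\[
\varphi_s(x)=e^{-s\tf(x)}\one_{\{f_{x_1}\le L\}} .
\]
Write $D(s)=D(\varphi_s)$ and
\[
Z(s)=\frac d{ds}\log\det(I-A_{\varphi_s})=\frac{D'(s)}{D(s)}-\frac d{ds}Y(\varphi_s).
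\]
By \eqref{trace}, the series $\sum_N\Tr A_{\varphi_s}^N/N$ converges absolutely for $\Re s>C\theta^m$. There $D$ has no zeros, and $Z$ is the Laplace transform of a measure $\widetilde\Lambda$. This measure is obtained from $\Lambda$ by discarding the long letters and using $\tf$ for periods and $\tilde g$ for weights.

Put $\tD(b)=|v(e^{-ib\tf})|/n=\Delta_n(b)+O(|b|\theta^m)$. Lemma \ref{delta} holds for $\tD$: part (1) by the same proof, and part (2) by this estimate.

\begin{lem}\label{tilt}
We have $\sum_{f_a\le L}\nu_af_a(e^{\eta f_a}-1)=o(1)$. Consequently:
\begin{enumerate}
\item if $0\le x\le1$ and $\Re w\ge-\eta-x$, then $\|\varphi_w-1\|\lesssim\beta+|w|e^{xL}$;
\item if $w=O(\eta)$ and $\Re w\ge-\eta$, then $\|\varphi_w-1+w\tf\|=o(\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
The letters with $f_a\le1/\eta$ contribute $o(1)$ by dominated convergence. For $1/\eta\le u\le L$, \eqref{scale} gives $e^{\eta u}\tau(u)\le C_0e^{-0.1\sqrt\Omega}$. By partial summation, the other letters contribute at most
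\[
e\,\tau(1/\eta)+2\eta\int_{1/\eta}^Le^{\eta u}\tau(u)\,du=o(1).
\]
Part (1) follows from $|e^{-wu}-1|\le|w|ue^{(\eta+x)u}$. Part (2) follows from $|e^{-wu}-1+wu|\le|w|u\min(2,|w|u)e^{\eta u}$ and finiteness of the mean.
\end{proof}

Let $\mathcal V_K=\{w\ |\ |w|\le K\eta,\ \Re w\ge-0.99\eta\}$.

\begin{lem}\label{linear}
Fix $K$. Uniformly for $\tD(b)\le K\eta$ and $w\in\mathcal V_K$,
\[
D'(ib+w)=(1+o(1))\,c_nn\bar f .
\]
In particular $D$ is injective on the convex set $ib+\mathcal V_K$. If this set contains the disc of radius $R$ about $s$, then the image of that disc contains the disc of radius $cnR$ about $D(s)$.
\end{lem}

\begin{proof}
Let $|w|\le(K+1)\eta$ and $\Re w\ge-\eta$. We have $\varphi_{ib+w}=e^{-ib\tf}\varphi_w$. Lemmas \ref{gibbs}(3) and \ref{tilt}, and the invariance of $P_N$, give
\[
v(\varphi_{ib+w})=v(e^{-ib\tf})+w\sum_{n<N\le2n}\int e^{-ibS_N\tf}\,\tf\,dP_N+o(n\eta).
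\]
Moreover $\sum_N\int|1-e^{-ibS_N\tf}|^2dP_N\le4n^2\tD(b)=o(n)$. By uniform integrability, the coefficient of $w$ is $n\bar f+o(n)$. Proposition \ref{det}(2) now gives
\[
D(ib+w)=c_n\big(v(e^{-ib\tf})+n\bar fw\big)+o(n\eta),
\]
and we apply Cauchy's estimate.
\end{proof}

We work in a region that widens where $\tD$ is large. This avoids a loss of $\log L$ in the explicit formula. Let
\[
\kappa(b)=\frac1{3L}\log\Big(1+\frac{\tD(b)}\eta\Big),\qquad
\mathcal U=\{s\ |\ -0.9\eta-\kappa(\Im s)\le\Re s\le\eta\}.
\]
Note that $\kappa=o(1/n)$ and that $\kappa$ has Lipschitz constant $o(1)$.

\begin{prop}\label{zeros}
Far enough along the scale, the following hold with constants depending only on $f$.
\begin{enumerate}
\item Every zero $\rho$ of $D$ in $\mathcal U$ is simple and satisfies $\tD(\Im\rho)\lesssim|\Re\rho|+\beta$. The imaginary parts of distinct zeros in $\mathcal U$ differ by at least $1$.
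\item There is $c_1>0$ such that, if $\tD(b)\le c_1\eta$, then $D$ has a zero $\rho$ with $|\rho-ib|\le\eta/4$ and $|\rho-ib|\lesssim\tD(b)+\beta$. In particular, there is a real zero $\rho_0=O(\beta)$.
\item If $s\in\mathcal U$ is at distance at least $\eta/20$ from all zeros of $D$, then $|Z(s)|\lesssim1/\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $s_0\in\mathcal U$, let $b=\Im s_0$, and let $s=ib+w$ range over the disc of radius $\eta/20$ about $s_0$. Lemma \ref{tilt}(1) gives
\[
n\|\varphi_w-1\|\lesssim n\eta\,e^{2\kappa(b)L}=n\eta\big(1+\tD(b)/\eta\big)^{2/3}=o(1).
\]
The same quantity bounds $\varepsilon(\varphi_s)$. By Lemma \ref{gibbs}(3), it also bounds $|v(\varphi_s)-v(e^{-ib\tf})|$ and the oscillation of $Y(\varphi_s)$ on the disc. So $\frac d{ds}Y(\varphi_s)=O(1/\eta)$ at $s_0$.

Suppose first that $\tD(b)\ge K_1\eta$, with $K_1$ a large constant. Then Proposition \ref{det} gives $|D|\asymp n\tD(b)$ on the disc. So the disc contains no zero, and $|D'/D|\lesssim1/\eta$ at $s_0$. Otherwise $\kappa(b)=o(\eta)$ and Lemma \ref{linear} applies to the disc. Then $|D'|\asymp n$ on it, and $|D(s_0)|\gtrsim n\eta$ unless it contains a zero in its interior. This proves (3) and shows that zeros are simple.

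A zero $\rho\in\mathcal U$ with imaginary part $b$ falls under the second case, so $|\Re\rho|\le\eta$. By Lemma \ref{tilt}(1), both $\varepsilon(\varphi_\rho)$ and $|v(\varphi_\rho)-v(e^{-ib\tf})|$ are $O(n|\Re\rho|+n\beta)$. Proposition \ref{det}(3) now bounds $\tD(b)$ as claimed. If $b'$ is the imaginary part of a second zero, then $\tD(b-b')\lesssim\eta$. If also $|b-b'|\le1$, Lemma \ref{delta}(2) gives $|b-b'|\lesssim\eta$, and the zeros coincide by Lemma \ref{linear}. This proves (1).

Finally, $|D(ib)|\lesssim n(\tD(b)+\beta)$ by Proposition \ref{det}(2), so (2) follows from Lemma \ref{linear}. The zero $\rho_0$ is real because $D(\bar s)=\overline{D(s)}$.
\end{proof}

Let $\gamma_W$ be the centred Gaussian density with standard deviation $W$, and let $\hat k(s)=\int k(x)e^{-sx}dx$. We use the test functions
\[
k_1(x)=e^{-\delta x}\int_{-\infty}^{Tx}\gamma_1,\qquad k_2(x)=e^{-\delta x-T^2x^2/2},\qquad
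k_3(x)=\gamma_\Omega(x)e^{ib_0x}\quad(1\le b_0\le T).
\]
Their transforms are
\[
\hat k_1(s)=\frac{e^{(s+\delta)^2/2T^2}}{s+\delta},\qquad
\hat k_2(s)=\frac{\sqrt{2\pi}}Te^{(s+\delta)^2/2T^2},\qquad
\hat k_3(s)=e^{\Omega^2(s-ib_0)^2/2}.
\]

\begin{prop}[Explicit formula]\label{explicit}
Fix $K\ge20$, let $t=KL$, and let $k$ be $k_1$, $k_2$ or $k_3$. Then
\[
\int k(t-u)\,d\Lambda(u)=\sum_{D(\rho)=0,\ \Re\rho\ge-\eta/4}\hat k(\rho)e^{\rho t}+O_K(e^{-\Omega}).
\]
\end{prop}

\begin{proof}
We have $|k(x)|+|k'(x)|/T\lesssim W^{-1}e^{-c|x|/W}$, with $W=1$ or $W=\Omega$. By Lemma \ref{cheb}, discarding the long letters costs $O(t\beta)$. Passing to $\tf$ and $\tilde g$ moves a period $u$ by $O(u\theta^m)$ and multiplies its weight by $e^{O(u\theta^m)}$, at negligible cost. So we may replace $\Lambda$ by $\widetilde\Lambda$. The integral becomes
\[
\frac1{2\pi i}\int_{\Re s=1/L}Z(s)\hat k(s)e^{st}\,ds .
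\]
Move the contour to the curve $\Re s=-\eta/2-\kappa(\Im s)$, making a detour along a circle of radius $\eta/20$ around any zero that is closer than this. On the new contour, with $b=\Im s$,
\[
|Z(s)e^{st}|\lesssim e^{-\eta t/3}\,\eta^{-1}\big(1+\tD(b)/\eta\big)^{-2}.
\]
Let $J$ be an interval of length one, and let $b'$ minimize $\tD$ on $J$. For $b\in J$, Lemma \ref{delta} gives $\tD(b)\ge\frac14\tD(b-b')\gtrsim\min(1/n,|b-b'|)$. Hence
\[
\int_J\eta^{-1}\big(1+\tD(b)/\eta\big)^{-2}db\lesssim1+n^2\eta\lesssim\Omega .
\]
In the region swept out we have $|\Re s|=O(1/n)$, and the suprema of $|\hat k|$ over the strips $j\le\Im s\le j+1$ have sum $O(T)$. So the new contour contributes $O(\Omega Te^{-\eta t/3})$. Each zero crossed is a pole of $Z$ with residue one. Those with $\Re\rho<-\eta/4$ contribute $O(Te^{-\eta t/4})$, by Proposition \ref{zeros}(1). Since $\eta t/4\ge4\Omega$, the result follows.
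\end{proof}

\section{Counting}

In this section and the next, $r=e^{-\omega}$ is a rate and $n(t)\le\lceil\sqrt t\,\rceil$ satisfies $\omega(t)+\log t=o(n(t))$. In particular $\omega=o(\sqrt t)$. Replacing $r(t)$ by $r(t/C)$ preserves these conditions, so a hypothesis $F\preceq r$ may be taken to mean $F=O(r)$.

Put
\[
\psi(t)=\int_{u\le t}u\,dM_f(u),\qquad E^*(t)=\delta e^{-\delta t}\psi(t)-1 .
\]
The function $E^*$ is bounded, by Lemma \ref{cheb}. Partial summation bounds each of $|E_f(t)|$ and $|E^*(t)|$ by a constant times the supremum of the other on $[t/2,t]$, plus $O(te^{-\delta t/2})$. So $E_f\preceq r$ if and only if $E^*\preceq r$. For Gaussian test functions, integration by parts gives
\begin{equation}\label{parts}
\int k(t-u)\,d\Lambda(u)=\int k+\frac1\delta\int_{\mathbb R}E^*(u)\,(k'+\delta k)(t-u)\,du .
\end{equation}

\begin{prop}\label{suff}
If $\tau\preceq r$ and $\Phi\preceq r$, then $E^*\preceq r$.
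\end{prop}

\begin{proof}
Take $\Omega=\omega(L)$ and $n=n(L)$. This is a scale, because $\omega(u)\ge\Omega\sqrt{u/L}$ for $u\le L$.

For $j\ge1$, let $\mathcal Z_j$ be the set of zeros with $-\Re\rho\le\min(j/L,\eta/4)$, and let $\mathcal Z_0=\emptyset$. Then $\rho_0\in\mathcal Z_1$. Let $y$ be the distance between the imaginary parts of two distinct zeros in $\mathcal Z_j$. By Proposition \ref{zeros}(1) and Lemma \ref{delta}(1), $y\ge1$ and $L\tD(y)\le C_1j$. If $y\le T$, then $e^{-C_1j}/y\lesssim\Phi(L)\lesssim1/T$. So in all cases $y\ge y_j:=cTe^{-C_1j}$.

For $k=k_1$ or $k_2$, and $b=\Im\rho$, we have $|\hat k(\rho)|\lesssim e^{-b^2/4T^2}/(1+|b|)$. Therefore
\[
\sum_{\rho\in\mathcal Z_j\setminus\{\rho_0\}}|\hat k(\rho)|\lesssim\frac{\log(2+T/y_j)}{y_j}\lesssim\frac{je^{C_1j}}T .
\]
Take $t=KL$ with $K=C_1+20$. A zero in $\mathcal Z_j\setminus\mathcal Z_{j-1}$ has $|e^{\rho t}|\lesssim e^{-K(j-1)}$. Summing over $j$, the zeros other than $\rho_0$ contribute $O(1/T)$ to the explicit formula. Since $\rho_0t=O(1/T)$, the zero $\rho_0$ contributes $1/\delta+O(1/T)$ for $k_1$, and $O(1/T)$ for $k_2$. Finally, $|e^{-\delta x}\one_{\{x\ge0\}}-k_1(x)|\le k_2(x)$. Hence $e^{-\delta t}\psi(t)=1/\delta+O(1/T)$, and $1/T=r(t/K)$.
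\end{proof}

\begin{prop}\label{necphi}
If $\tau\preceq r$ and $E^*\preceq r$, then $\Phi\preceq r$.
\end{prop}

\begin{proof}
Use the scale $L=t/K'$, $\Omega=\omega(L)$, $n=n(t)$, where $K'$ is a large constant. We show that $b^{-1}e^{-t\Delta_n(b)}\lesssim e^{-\Omega}$ for all $b\ge1$. This is clear if $b\ge T$ or $t\Delta_n(b)\ge\Omega$.

Otherwise $\tD(b)\le c_1\eta$. So there is a zero $\rho$ with $|\rho-ib|\le\eta/4$ and $|\rho-ib|\le C_2(\Delta_n(b)+\beta)$, where $C_2$ does not depend on $K'$. Apply Proposition \ref{explicit} at time $20L$ to $k_3$, with $b_0=b$. We have $\hat k_3(\rho)=1+o(1)$ because $\Omega\eta\to0$, and the other zeros contribute $O(e^{-\Omega^2/4})$. By \eqref{parts}, the left side of the explicit formula is $O(be^{-\Omega})$. Hence
\[
e^{-20C_2L\Delta_n(b)}\lesssim be^{-\Omega},
\]
which suffices if $K'\ge20C_2$.
\end{proof}

\section{The effect of long letters}

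We now show that long letters produce a deficit of closed orbits, which is visible in a smoothed count.

\begin{prop}\label{nectau}
If $E^*=O(r)$, then $\tau=O(r)$.
\end{prop}

\begin{proof}
\emph{Choice of scale.} Suppose that $\tau/r$ is unbounded. Fix a large number $Q$ and put $H(u)=Q-\log\tau(u)$. This function is lower semicontinuous, is at least $1$, and tends to infinity. There are arbitrarily large $t_1$ with $H(t_1)\le\omega(t_1)$. Let $t$ minimize $H(u)/\sqrt u$ on $[1,t_1]$, and put $\Omega_1=H(t)$. As $t_1\to\infty$ we have $t\to\infty$, $\Omega_1\to\infty$ and $\Omega_1\le\omega(t)=o(\sqrt t)$. Moreover, for $0<u\le t$,
\begin{equation}\label{touch}
\tau(t)=e^{Q-\Omega_1},\qquad \tau(u)\lesssim e^Qe^{-\Omega_1\sqrt{u/t}},\qquad r(u)\le e^{-\Omega_1\sqrt{u/t}} .
\end{equation}
So $L=t/2$, $\Omega=\Omega_1/\sqrt2$, $n=\lceil\sqrt t\,\rceil$ is a scale. For it,
\begin{equation}\label{small}
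0.9\eta\ge1.1\,\Omega_1/t,\qquad (t\beta)^2=o(\tau(t)),
\end{equation}
and negligible quantities are $o(\tau(t))$.

Let $k=\gamma_{1/\eta}$ and $S=\int k(t-u)\,d\Lambda(u)$. By \eqref{touch}, $|E^*(u)|\lesssim e^{-\Omega_1+\eta|t-u|}$ for all $u$. So \eqref{parts} gives $|S-1|\le Ce^{-Q}\tau(t)$, with $C$ independent of $Q$. We will prove that
\begin{equation}\label{deficit}
S\le1-(c+o(1))\tau(t),
\end{equation}
with $c>0$ independent of $Q$. For large $Q$ this is a contradiction.

\emph{Restoring the long letters.} Choose a finite set $\mathcal B$ of letters with $f_a>L$, so that the other such letters have total weight at most $\theta^n$. All sums over $a$ below run over $\mathcal B$. Put
\[
\chi_{a,s}=e^{-s(\tf-f_a)}\one_{[a]},\qquad \chi_s=\sum_ae^{-sf_a}\chi_{a,s},\qquad G(s)=\hat k(s)e^{st}=e^{st+s^2/2\eta^2}.
\]
As in Proposition \ref{explicit}, up to a negligible error,
\begin{equation}\label{Sint}
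S=\frac1{2\pi i}\int_{\Re s=1/t}G(s)\,\frac d{ds}\log\det(I-A_{\varphi_s+\chi_s})\,ds .
\end{equation}
The Gaussian factor makes everything at $|\Im s|\ge1$ negligible, so we work in the rectangle
\[
\mathcal R=\{s\ |\ -0.9\eta\le\Re s\le\eta,\ |\Im s|\le1\}.
\]
Use Lemma \ref{linear} for $|s|\le K\eta$, with $K$ large, and Lemma \ref{delta}(2) with Proposition \ref{det}(3) elsewhere. They give
\begin{equation}\label{lower}
|D(s)|\gtrsim\min(1,n|s-\rho_0|)\qquad(s\in\mathcal R).
\end{equation}

Let $D_a(s)$ and $Y_a(s)$ be the derivatives of $D$ and $Y$ at $\varphi_s$ in the direction $\chi_{a,s}$. For $s\in\mathcal R$, both $D(\varphi)$ and $Y(\varphi)-Y(\varphi_s)$ are bounded on the ball $\|\varphi-\varphi_s\|\le c/n$, by Proposition \ref{det} and Lemma \ref{gibbs}(3). Cauchy's estimates therefore give $|D_a|+|Y_a|\lesssim n\nu_a$. Since $\|\frac d{ds}\varphi_s\|\lesssim1$, they also give $|Z(s)|\lesssim n+|s-\rho_0|^{-1}$. When $\Re s\ge0$ we have $\|\chi_s\|\le\beta$, so the first order Taylor expansions of $D$ and $Y$ in the direction $\chi_s$ have remainder $O(n^2\beta^2)$. By \eqref{lower}, on $\Re s=1/t$,
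\begin{equation}\label{taylor}
\log\frac{\det(I-A_{\varphi_s+\chi_s})}{\det(I-A_{\varphi_s})}
=\sum_ae^{-sf_a}\Big(\frac{D_a(s)}{D(s)}-Y_a(s)\Big)+O\big(\beta^2(n^2+|s|^{-2})\big).
\end{equation}

\emph{Residues.} If $\|\varphi-1\|\lesssim\eta$, then Proposition \ref{det}(2) and Lemma \ref{gibbs}(3) give
\[
D(\varphi)=-c_n\sum_{n<N\le2n}\int(\varphi-1)\,dP_N+O(n^2\eta^2).
\]
Apply Cauchy's estimate to $\zeta\mapsto D(\varphi_s+\zeta\chi_{a,s})$ on $|\zeta|=\eta/\nu_a$. We find that $D_a(s)=-(1+o(1))c_nn\mu[a]$, uniformly in $a$ and in $s\in\mathcal R$ with $|s|\le K\eta$, for each fixed $K$. So the real numbers $q_a=-D_a(\rho_0)/D'(\rho_0)$ satisfy $q_a=(1+o(1))\mu[a]/\bar f$. The functions
\[
H_a(s)=\frac{D_a(s)}{D(s)}-Y_a(s)+\frac{q_a}{s-\rho_0}
\]
are holomorphic on $\mathcal R$. By \eqref{lower}, Lemma \ref{linear} and the maximum principle, they are $O(\nu_a/\eta)$ on $\mathcal R$, and $o(\nu_a/\eta)$ where $|s|\le K\eta$.

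Since $\|\varphi_0+\chi_0-1\|\le\theta^n$, Proposition \ref{det}(2) gives $D(\varphi_0+\chi_0)=O(\beta^2)$. Hence $D(0)+\sum_aD_a(0)=O(n^2\beta^2)$. Near $0$ we have $|D''|\lesssim n/\eta$ and $|D_a'|\lesssim n\nu_a/\eta$. Expanding about $\rho_0$ and dividing by $D'(\rho_0)$ yields
\begin{equation}\label{rho}
\rho_0=-\sum_aq_a+O(\beta^2/\eta).
\end{equation}

\emph{Evaluation of $S$.} Split the integrand of \eqref{Sint} into $GZ$ and $G$ times the derivative of \eqref{taylor}, and integrate the second part by parts. On $\mathcal R$,
\[
|G'(s)|\lesssim t(1+|s|/\eta)\,e^{t\Re s-(\Im s)^2/2\eta^2}.
\]
There are four terms.
\begin{enumerate}
\item Moving the integral of $GZ$ to $\Re s=-0.9\eta$ gives $G(\rho_0)+O(e^{-0.9\eta t})$. By \eqref{small} and \eqref{rho}, this is $1-t\sum_aq_a+o(\tau(t))$.
\item The remainder in \eqref{taylor} contributes $O(t^2\beta^2)=o(\tau(t))$.
\item Since $G'(s)=\int uk(t-u)e^{su}du$, the terms $-q_a/(s-\rho_0)$ contribute
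\[
\sum_aq_a\int_{f_a}^\infty e^{\rho_0(u-f_a)}uk(t-u)\,du=\sum_aq_a\int_{f_a}^\infty uk(t-u)\,du+O(t^2\beta^2).
\]
\item For $H_a$, keep the contour if $f_a\ge t$, and move it to $\Re s=-0.9\eta$ if $f_a<t$. The contribution is $o(t\nu_a)\min(1,e^{-0.9\eta(t-f_a)})$, uniformly in $a$. For $t/2\le x\le t$, \eqref{touch} gives $\sum_{f_a\ge x}\nu_a\lesssim t^{-1}\tau(t)e^{\Omega_1(t-x)/t}$. By \eqref{small} and partial summation, these contributions have sum $o(\tau(t))$.
\end{enumerate}
As $\int uk(t-u)\,du=t$, we conclude that
\[
S=1-\sum_aq_a\int_{-\infty}^{f_a}uk(t-u)\,du+o(\tau(t)).
\]
Since $\eta t\to\infty$, each integral is positive, and it is at least $t/3$ when $f_a\ge t$. As $q_a\gtrsim\nu_a$, this proves \eqref{deficit}.
\end{proof}

\section{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem \ref{A}]
If $\omega=o(\sqrt t)$, combine Propositions \ref{suff}, \ref{nectau} and \ref{necphi}. Otherwise $\omega\asymp\sqrt t$ at infinity, and we may take $r=e^{-\sqrt t}$. It then suffices to show that $F\preceq e^{-\sqrt t}$ if and only if $F\preceq e^{-\omega}$ for every rate with $\omega=o(\sqrt t)$.

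One direction is clear. If $F\not\preceq e^{-\sqrt t}$, choose $t_j\ge j^8$ with $|F(t_j)|\ge e^{-\sqrt{t_j/j}}$, and put $\omega(t)=\sup_jj^{-1/4}\min(\sqrt t,\sqrt{t_j})$. This defines a rate with $\omega=o(\sqrt t)$, and $|F(t_j)|e^{\omega(t_j/C)}\to\infty$ for every $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pot}]
Finiteness of the mean gives $\tau\to0$, and Lemma \ref{delta}(2) gives $\Phi\to0$. Choose $H\ge1$ with $H\to\infty$ and $\tau+\Phi\lesssim e^{-H}$. Then $\omega(t)=\inf_{u\ge1}H(u)\max(1,\sqrt{t/u})$ defines a rate with $\omega\le H$ on $[1,\infty)$. By Theorem \ref{A}, $E_f\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We first check that each side implies that $f$ is non-arithmetic and has finite mean. This is clear for the two stated conditions. Suppose that $E_f=O(t^{-\alpha})$. Then the periods do not lie in a lattice, and partial summation gives
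\begin{equation}\label{mertens}
\sum_N\frac1NP_N\{S_Nf\le t\}=\log t+O(1).
\end{equation}
Suppose that $\int f\,d\mu=\infty$. Given $K$, choose $R$ with $\int\min(f,R)\,d\mu\ge2K$. By Theorem \ref{rpf}, $S_N\min(f,R)$ has variance $O_R(N)$. So Lemma \ref{gibbs}(2) and Chebyshev's inequality give $P_N\{S_Nf\le t\}=O_R(1/N)$ for $N\ge t/K$ and large $t$. The left side of \eqref{mertens} is then at most $\log(t/K)+C+o(1)$, with $C$ independent of $K$. This is a contradiction.

Now apply Theorem \ref{A} with $n(t)=\lceil\log^2t\rceil$. It remains to show that $\Phi=O(t^{-\alpha})$ is equivalent to $\Delta_{n(b)}(b)\gtrsim b^{-1/\alpha}$ for large $b$. Fix a small $\epsilon>0$. If $t^\epsilon\le b\le t^{2\alpha}$, then $n(t)\asymp n(b)$. Apply Proposition \ref{det}(1) for both values of $n$, with the same $m=\lfloor\min(n(t),n(b))/8\rfloor$, to the multiplier $e^{-ib\tf}$ restricted to a sufficiently large finite set of letters. The eigenvalue $\lambda_1$ is the same in both cases, so
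\begin{equation}\label{compare}
\Delta_{n(t)}(b)+t^{-2}\asymp\Delta_{n(b)}(b)+t^{-2}.
\end{equation}

Suppose that $\Phi=O(t^{-\alpha})$. Given a large $b$, take $t=Cb^{1/\alpha}$ with $C$ so large that $\Phi(t)\le1/(eb)$. Then $\Delta_{n(t)}(b)\ge1/t$, and \eqref{compare} gives the lower bound.

Conversely, assume the lower bound. For $t^\epsilon\le b\le t^\alpha$, \eqref{compare} gives
\[
b^{-1}e^{-t\Delta_{n(t)}(b)}\le b^{-1}e^{-ctb^{-1/\alpha}}\lesssim t^{-\alpha}.
\]
If $1\le b<t^\epsilon$, some multiple $jb$ lies in $[t^\epsilon,2t^\epsilon]$. Lemma \ref{delta}(1) then gives $\Delta_{n(t)}(b)\gtrsim t^{-2\epsilon-\epsilon/\alpha}\ge t^{-1/2}$. The range $b\ge t^\alpha$ is trivial. So $\Phi=O(t^{-\alpha})$.
\end{proof}

\begin{rem}\label{examples}
On a full shift with $f$ constant on each $[a]$, put $\lambda(b)=\sum_a\nu_ae^{-ibf_a}$. Then $\int e^{-ibS_Nf}dP_N=\lambda(b)^N$, so $\Delta_n(b)\asymp\min(1/n,|1-\lambda(b)|)$.

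Take two letters with values $1$ and $\xi$. Then $\Delta_n(2\pi q)\lesssim\operatorname{dist}(q\xi,\mathbb Z)$ for $q\in\mathbb N$. Given any rate $r$, a sufficiently well approximable irrational $\xi$ therefore has $E_f\not\preceq r$. So no single rate holds under the hypotheses of \cite{BCKM}.

Next take $\delta=1$ and $\nu_a=c\,a^{-1}(\log a)^{-2-\alpha}$ for $a\ge3$, with $\sum\nu_a=1$. There is no entropy gap, and $\tau(t)\asymp t^{-\alpha}$. The letters $a\ge b^2$ give $\Re(1-\lambda(b))\gtrsim(\log b)^{-1-\alpha}$. So $E_f=O(t^{-\alpha})$, and the exponent $\alpha$ cannot be increased.
\end{rem}

\section{Shifts without (BIP)}

\begin{proof}[Proof of Theorem \ref{C}]
The reduction to $\inf f>0$ in Section 2 used only $\sum\nu_b<\infty$, so it still applies. For a word $y$ put $w_s(y)=\sup_{[y]}e^{-sS_{|y|}f}$. These weights are submultiplicative, and multiplicative up to a bounded factor under admissible concatenation. We claim that there are $s_1<\delta$ and $\epsilon_1>0$ with
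\begin{equation}\label{avoid}
\sum_{y\text{ avoids }a}w_{s_1}(y)e^{\epsilon_1|y|}<\infty .
\end{equation}
The gap gives $\sum_{|y|=N}w_{s_0}(y)\le C^N$ for some $s_0<\delta$. So, by H\"older's inequality, it suffices to prove \eqref{avoid} with $\delta$ in place of $s_1$.

Choose a finite set $\mathcal A_0$, not containing $a$, such that the remaining letters other than $a$ have very small total weight. Let $j(y)$ be the number of letters of $y$ in $\mathcal A_0$. The words of length $N$ that avoid $a$ and have $j(y)\le N/2$ then have total weight at most $2^{-N}$.

For each $b\in\mathcal A_0$, fix a path from $b$ to $b$ that visits $a$ exactly once. Let $y$ avoid $a$ and begin and end in $\mathcal A_0$. Insert these paths at any set $J$ of its $\mathcal A_0$-positions, and close up through $a$ using halves of the same paths. We get a point $x\in\Fix^N\cap[a]$ with
\[
e^{-\delta S_Nf(x)-\epsilon N}\ge c^{|J|+1}w_\delta(y)e^{-\epsilon|y|},
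\]
where $c$ is independent of $\epsilon\in(0,1]$. The visits to $a$ mark the insertions, so $x$ arises from at most $|\mathcal A_0|^{|J|+2}$ pairs $(y,J)$. Since $P(-\delta f)=0$, summing over $J$ gives
\[
\sum_yw_\delta(y)\big(1+c/|\mathcal A_0|\big)^{j(y)}e^{-\epsilon|y|}<\infty\qquad\text{for all }\epsilon>0 .
\]
Allowing initial and final segments outside $\mathcal A_0$ changes this sum by a bounded factor. Taking $\epsilon$ small handles the words with $j(y)>|y|/2$, and \eqref{avoid} follows.

By \eqref{avoid}, $M_f(t)-M_F(t)=O(e^{s_1t})$, and the roof function $F$ is summable at $s_1$. It is locally H\"older continuous on the full shift of first return words. Let $R$ be the return time. By \eqref{avoid}, $p\mapsto P(-\delta F-pR)$ is finite and convex, hence continuous, near $0$. It is negative exactly when
\[
\sum_N\sum_{x\in\Fix^N\cap[a]}e^{-\delta S_Nf(x)-pN}
\]
converges. This series converges for $p>0$ and diverges for $p<0$, so $P(-\delta F)=0$.

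Finally, let $p$ be the repeating word of a closed orbit of period $\ell$. Extend $p^k$ and $p^{k+1}$ by the same word to closed orbits through $a$. Their periods differ by $\ell+O(\theta^k)$. So if the periods of $F$ lay in a lattice, those of $f$ would too. Thus Theorem \ref{A} and Corollary \ref{pot} apply to $F$. Both $\tau_F$ and $E_f-E_F$ are exponentially small, and the theorem follows.
\end{proof}

\end{document}
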